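\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm, amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\mis}{\mathrm{mis}}
\newcommand{\MIS}{\mathrm{MIS}}
\newcommand{\ga}{\gamma}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{The number of maximal independent sets in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moon and Moser determined how many maximal independent sets an $n$-vertex graph can have. For $k$-uniform hypergraphs the maximum grows like $\ga_k^n$, and $2-\ga_k$ was known to lie between constant multiples of $1/k$ and $(\log k)/k$, the latter coming from a 1981 construction of Tomescu. We prove that $\ga_k=2-\Theta(1/k)$, so Tomescu's construction is not optimal when $k$ is large. We also find the corresponding order for maximal independent sets of a given size, and for hypergraphs with a given number of edges. The proof builds hypergraphs from a binary tree of random monotone functions, each of which estimates the size of a set from a small part of it.
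\end{abstract}

\section{Introduction}
A set of vertices in a hypergraph is \emph{independent} if it contains no edge, and it is a \emph{maximal} independent set if no further vertex can be added to it. In 1965 Moon and Moser~\cite{MM} showed that a graph on $n$ vertices has at most $3^{n/3}$ maximal independent sets, with equality for a disjoint union of triangles.

This theorem underlies much of what is known about counting maximal structures. Answering a question of Cameron and Erd\H{o}s~\cite{CE}, Balogh, Liu, Sharifzadeh and Treglown~\cite{BLST} proved that $\{1,\dots,n\}$ has $2^{(1/4+o(1))n}$ maximal sum-free subsets (see also~\cite{BLST2}). They used containers and a removal lemma to pass to maximal independent sets in auxiliary graphs, and then applied the Moon--Moser theorem and its triangle-free version~\cite{HT}. Balogh and Pet\v{r}\'{i}\v{c}kov\'{a}~\cite{BP} counted maximal triangle-free graphs in a similar way, and pointed out that their argument does not extend to larger cliques. When the forbidden configuration has more than three elements, the auxiliary objects are in general hypergraphs. One then needs a Moon--Moser theorem for hypergraphs, and for this even the order of the saving in the exponent has been unknown.

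Say that a hypergraph has \emph{rank at most $k$} if its edges have at most $k$ vertices. Let $\mis(n,k)$ be the largest number of maximal independent sets in such a hypergraph on $n$ vertices. Disjoint unions show that $\mis(n+n',k)\ge \mis(n,k)\,\mis(n',k)$, so the limit
$$\ga_k:=\lim_{n\to\infty}\mis(n,k)^{1/n}$$
exists. Thus $\ga_2=3^{1/3}$. Lonc and Truszczy\'nski~\cite{LT} studied the case $k=3$. For general $k$, the coding argument of Paturi, Pudl\'ak and Zane~\cite{PPZ} gives $\ga_k\le 2-\Omega(1/k)$, and Fomin, Gaspers, Lokshtanov and Saurabh~\cite{FGLS} proved that $\ga_k\le 2-1/k$.

The lower bound goes back to Tomescu~\cite{T}. Split the vertices into blocks of size $2k-1$, and make every $k$-subset of every block an edge. A maximal independent set takes $k-1$ vertices from each block, so
$$\ga_k\ge\binom{2k-1}{k-1}^{1/(2k-1)}=2-\left(\frac12+o(1)\right)\frac{\ln k}{k}.$$
For $k=2$ this is the extremal graph of Moon and Moser. Tomescu conjectured that such block constructions are essentially optimal (see~\cite{LT}), and to our knowledge the order $(\log k)/k$ had not been improved. There is a reason to expect the logarithm. Maximal independent sets form an antichain, so by Sperner's theorem every component with $O(k)$ vertices loses a factor of order $\sqrt k$.

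We show that this loss can be avoided altogether.

\begin{theorem}\label{thm-main}
For all $2\le k\le n/2$,
$$\mis(n,k)=2^{\,n-\Theta(n/k+\log n)}.$$
Moreover, as $k\to\infty$,
$$2-\frac{3+12\ln 2+o(1)}{k}\le\ga_k\le 2-\frac{\pi^2/6-o(1)}{k}.$$
In particular, $2-12/k\le \ga_k\le 2-1.6/k$ for all large $k$.
\end{theorem}

The main content is the lower bound; Section~\ref{sec-pre} gives an outline of its proof. The upper bound improves the constant in~\cite{FGLS} for large $k$. Theorem~\ref{thm-main} says how much can be gained, in arguments like those of~\cite{BLST,BP}, from the rank of the auxiliary hypergraph alone. It also shows that the running time $(2-1/k)^{n+o(n)}$ of the algorithm in~\cite{FGLS}, which lists the minimal transversals of a hypergraph of rank $k$, cannot be improved to $(2-\omega(1/k))^n$.

The same behaviour appears one layer at a time. Let $\mis_m(n,k)$ be defined like $\mis(n,k)$, but counting only maximal independent sets of size $m$. For graphs this quantity was determined by Nielsen~\cite{N}.

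\begin{theorem}\label{thm-size}
If $k\ge2$ and $4k\le m\le(1-1/k)n$, then
$$\mis_m(n,k)=2^{-\Theta(m/k)}\binom nm.$$
\end{theorem}

The lower bounds in Theorems~\ref{thm-main} and~\ref{thm-size} are attained by $k$-uniform hypergraphs. Indeed, the sets that we count have size at least $k$, and they remain maximal independent sets when each edge is replaced by all $k$-sets containing it.

Next we restrict the number of edges instead of their size. Let $\mis^*(n,N)$ be the largest number of maximal independent sets in a hypergraph with $n$ vertices and at most $N$ edges.

\begin{theorem}\label{thm-edges}
There is a constant $C$ such that, whenever $Cn\le N\le 2^{n/C}$,
$$\mis^*(n,N)=2^{\,n-\Theta\left(\frac{n}{\log(N/n)}+\log n\right)}.$$
\end{theorem}

Complements of maximal independent sets are the prime implicants of the monotone CNF whose clauses are the edges. So $\mis^*(n,N)$ is the largest number of terms needed to rewrite a monotone CNF with $N$ clauses as a DNF. For arbitrary CNFs, Miltersen, Radhakrishnan and Wegener~\cite{MRW} showed that the corresponding number is $2^{n-\Theta(n/\log(N/n))}$. Theorem~\ref{thm-edges} shows that monotone formulas are equally hard to convert, as long as $\log(N/n)\le n/\log n$. Block constructions fall short of this by a factor $\log\log(N/n)$ in the saving.

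Our results do not determine the leading constant, and they do not improve on Tomescu's construction for small $k$.

\begin{question}
Does $k(2-\ga_k)$ converge as $k\to\infty$? If so, what is the limit?
\end{question}

We also do not control the independence number of our hypergraphs. Requiring in Theorem~\ref{thm-size} that there be no independent set of size $m+1$ gives a different problem, which is connected with depth-three circuits for the majority function~\cite{HJP,GPPST}.

\vspace{2mm}
\noindent\textbf{Notation:} We write $\MIS(H)$ for the number of maximal independent sets in a hypergraph $H$, and $\MIS_m(H)$ for the number of those of size $m$. Edges with a single vertex are allowed. The symbol $\log$ denotes the logarithm to base $2$, and $\ln$ the natural logarithm. Constants implicit in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ are absolute.

\section{Overview of the proof and preliminary results}\label{sec-pre}
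\subsection{Proof overview}
With no restriction on the rank, the best hypergraph imposes the single condition $|X|\le m$. We imitate this condition using small edges.

Split the vertices into $M$ blocks, in each of which a typical $m$-set $X$ has about $k/3$ elements. An edge has room for all the elements of $X$ in one or two blocks, but for only a few of its elements elsewhere. The key observation is that a few well-chosen elements carry a lot of information about size. There is a random increasing function whose value at a set $Y$ is certified by $s$ elements of $Y$, and which equals $|Y|$ \emph{exactly} with probability of order $s/|Y|$ (Lemma~\ref{lem-est}).

We place the blocks at the leaves of a binary tree and attach such a function to each internal node other than the root. Every block then forms its own estimate of $|X|$. It counts itself and its sibling exactly, and it estimates the other $2,4,8,\dots$ blocks in groups, using geometrically fewer elements for the larger groups. We forbid $X$ if some block's estimate exceeds $m$. The edges needed for this have size $O(k)$, because the certificate sizes form a geometric series.

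Suppose that $|X|=m$ and that all the functions happen to be correct on $X$. Then every block obtains the estimate $m$. A new vertex raises the estimate of its own block to $m+1$, so $X$ is a maximal independent set. A node of height $t$ is correct with probability of order $4^{-t}$, but there are only $M/2^t$ such nodes. Hence all of them are correct with probability $2^{-O(M)}$. We pay a constant factor for each block, whereas fixing the size of $X$ in every block would cost a factor of order $\sqrt k$ for each.

Treating distant groups more coarsely than near ones is familiar from tree methods in numerical simulation~\cite{BH}, and estimating a size by an extreme random label is familiar from probabilistic counting~\cite{FM}. Apart from Sperner's theorem and standard probabilistic inequalities, the proofs are self-contained.

\subsection{Estimating the size of a set}
Let $f$ be an integer-valued function on the subsets of a finite set. We say that $f$ has \emph{width at most $s$} if $f$ is increasing under inclusion and every set $Y$ has a subset $T$ with $|T|\le s$ and $f(T)=f(Y)$. We call $T$ a \emph{certificate} for $Y$. Constant functions have width $0$, and $Y\mapsto\min\{|Y|,s\}$ has width at most $s$. By taking unions of certificates, we see that functions of widths at most $s$ and $s'$ have a sum of width at most $s+s'$.

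\begin{lemma}\label{lem-est}
Let $V$ be a finite set and let $1\le s\le w$ be integers. There is a random function $f$ of width at most $s$ such that every $Y\subseteq V$ with $|Y|\le w$ satisfies
$$\PP\big(f(Y)=|Y|\big)\ge\frac{s}{e(w+1)}.$$
\end{lemma}
\begin{proof}
Give the $s$-subsets $T$ of $V$ independent integer labels $L(T)\ge s$, distributed according to
\begin{equation}\label{eq-label}
\PP\big(L(T)\ge c\big)=\binom cs^{-1}\qquad(c=s,s+1,\dots).
\end{equation}
If $|Y|<s$, set $f(Y):=|Y|$. Otherwise let $f(Y)$ be the largest label of an $s$-subset of $Y$. This function is increasing. A certificate for $Y$ is $Y$ itself in the first case, and an $s$-subset with the largest label in the second.

There is nothing more to prove if $|Y|<s$. So let $y:=|Y|\ge s$ and $B:=\binom ys$. A given label equals $y$ with probability
$$\binom ys^{-1}-\binom{y+1}s^{-1}=\frac{s}{(y+1)B},$$
and it is less than $y$ with probability $1-1/B$. The event that one $s$-subset of $Y$ has label $y$ and all the others have smaller labels therefore has probability
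$$B\cdot\frac{s}{(y+1)B}\left(1-\frac1B\right)^{B-1}\ge\frac{s}{e(y+1)}.$$
On this event $f(Y)=y$.
\end{proof}

We will choose the blocks at random, and the next lemma will ensure that a given set is not too large in any of them.

\begin{lemma}\label{lem-split}
Let $r\ge1$, let $M$ be a power of two, and let $X$ be a set with $|X|\le Mr$. Put each element of $X$ into one of $M$ boxes, independently and uniformly at random. With probability at least $\big(1-\frac1{4\sqrt r}\big)^M$, no box receives more than $(\sqrt r+3r^{1/4})^2$ elements.
\end{lemma}
\begin{proof}
Reveal the binary digits of the box numbers one at a time. This splits $X$ into two groups, then splits each of those into two, and so on, with $M-1$ splits in all. Condition on the earlier splits and consider a group of size $w$. By Chebyshev's inequality, with probability at least $1-1/(4\sqrt r)$ both of its parts have size at most
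$$\frac w2+r^{1/4}\sqrt w\le\frac{(\sqrt w+r^{1/4})^2}{2}.$$
Suppose that this happens at every split. Since $4/\sqrt2<3$, downward induction on $t$ shows that a group which is to be shared among $2^t$ boxes has size $w$ with $\sqrt w\le\sqrt{2^tr}+3r^{1/4}$. The case $t=0$ is the required bound.
\end{proof}

\subsection{A bound from the random greedy algorithm}
Our upper bounds come from the following inequality. As in~\cite{PPZ}, the idea is to find a random procedure that outputs each of the objects being counted with large probability. For $k=2$ the right-hand side equals $(n/m)^m$, which is the bound of~\cite{N} when $m$ divides $n$.

\begin{lemma}\label{lem-greedy}
Let $H$ be a hypergraph of rank at most $k$ on $n$ vertices, and let $k\le m\le n$. Put $p_i:=\binom{m-k+1}{i}\big/\binom mi$. Then
$$\MIS_m(H)\le\binom nm\prod_{i=1}^m\left(1-\frac{n-m}{n-m+i}\,p_i\right).$$
\end{lemma}
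\begin{proof}
For an independent set $Y$, let $U(Y)$ consist of the vertices $v\notin Y$ for which $Y\cup\{v\}$ is independent. Starting from the empty set, keep adding a uniformly random element of $U(Y)$ to the current set $Y$, until $U(Y)$ is empty.

Fix a maximal independent set $X$ of size $m$. Order $X$ uniformly at random, and let $X_i$ be obtained from $X$ by deleting the last $i$ elements. Each of the $m!$ orders is a possible run of the algorithm. By two applications of Jensen's inequality, the algorithm outputs $X$ with probability
$$m!\ \EE\prod_{i=1}^m\frac1{|U(X_i)|}\ \ge\ m!\,\exp\Big(-\sum_{i=1}^m\EE\ln|U(X_i)|\Big)\ \ge\ \frac{m!}{\prod_{i=1}^m\EE|U(X_i)|}.$$
By maximality, each $v\notin X$ lies in an edge whose other vertices all belong to $X$. There are at most $k-1$ of these vertices, so with probability at least $p_i$ they all lie in $X_i$. In that case $v\notin U(X_i)$. Hence
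$$\EE|U(X_i)|\le i+(n-m)(1-p_i)=(n-m+i)\left(1-\frac{n-m}{n-m+i}\,p_i\right).$$
The output probabilities of the different sets $X$ add up to at most $1$, and $\prod_{i=1}^m(n-m+i)=m!\binom nm$. The lemma follows.
\end{proof}

\section{Proofs of Theorems~\ref{thm-main} and~\ref{thm-size}}\label{sec-main}
\subsection{The construction}
Given positive integers $\rho$ and $t$, set
$$s_t:=\lfloor\rho/2^t\rfloor\qquad\text{and}\qquad
q_t:=\begin{cases}\dfrac{s_t}{e(2^t\rho+1)}&\text{if }s_t\ge1,\\[2mm] 4^{-t}&\text{if }s_t=0.\end{cases}$$
Then $\sum_{t\ge1}s_t\le\rho$. We always have $4^{-t}/(4e)\le q_t\le1$, and $q_t\to4^{-t}/e$ as $\rho\to\infty$ with $t$ fixed. Consequently the quantity $\lambda(\rho):=\sum_{t\ge1}2^{-t}\ln(1/q_t)$ satisfies
\begin{equation}\label{eq-lambda}
\lambda(\rho)\le1+6\ln2<6\qquad\text{and}\qquad\lim_{\rho\to\infty}\lambda(\rho)=1+4\ln2,
\end{equation}
where the limit follows by dominated convergence.

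\begin{lemma}\label{lem-tree}
Let $\rho\ge1$ and $m\ge0$ be integers, and let a finite set $V$ be partitioned into $M$ possibly empty blocks, where $M\ge2$ is a power of two. There is a random hypergraph $H$ on $V$, of rank at most $3\rho+2$, with the following property. Every $m$-set $X\subseteq V$ with at most $\rho$ elements in each block is a maximal independent set of $H$ with probability at least $e^{-\lambda(\rho)M}$.
\end{lemma}
\begin{proof}
Write $M=2^h$ and identify the blocks with the leaves of a complete binary tree of height $h$. Leaves have height $0$. For a node $u$, let $V_u$ be the union of the blocks below it. We attach a function $f_u$ on the subsets of $V_u$ to each node $u$ other than the root, making all random choices independently.

\smallskip
(i) If $u$ is a leaf, then $f_u(Y):=\min\{|Y|,\rho+1\}$.

(ii) If $u$ has height $t\ge1$ and $s_t\ge1$, then $f_u$ is the random function from Lemma~\ref{lem-est}, with $s=s_t$ and $w=2^t\rho$.

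(iii) If $u$ has height $t\ge1$ and $s_t=0$, then $f_u$ is a constant, chosen uniformly from $\{0,1,\dots,4^t-1\}$.
\smallskip

\noindent
In case (iii) we have $2^t\rho<4^t$. So in both (ii) and (iii), $f_u$ has width at most $s_t$ and
\begin{equation}\label{eq-correct}
\PP\big(f_u(Y)=|Y|\big)\ge q_t\qquad\text{whenever }Y\subseteq V_u\text{ and }|Y|\le2^t\rho.
\end{equation}

For a leaf $\ell$ and $0\le t<h$, let $u(\ell,t)$ be the sibling of the node of height $t$ on the path from $\ell$ to the root. The sets $V_\ell,V_{u(\ell,0)},\dots,V_{u(\ell,h-1)}$ partition $V$. For $X\subseteq V$, define
$$F_\ell(X):=f_\ell(X\cap V_\ell)+\sum_{t=0}^{h-1}f_{u(\ell,t)}\big(X\cap V_{u(\ell,t)}\big).$$
This function has width at most $2(\rho+1)+\sum_{t\ge1}s_t\le3\rho+2$. The edges of $H$ are the sets $E\subseteq V$ such that $|E|\le3\rho+2$ and $F_\ell(E)>m$ for some leaf $\ell$. By the definition of width,
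\begin{equation}\label{eq-indep}
X\text{ is independent in }H\quad\Longleftrightarrow\quad F_\ell(X)\le m\text{ for every leaf }\ell.
\end{equation}
(If the empty set is an edge, then $H$ has no independent sets.)

Now let $X$ be an $m$-set with at most $\rho$ elements in each block. Call $X$ \emph{accurate} if $f_u(X\cap V_u)=|X\cap V_u|$ for every node $u$ other than the root. This equation holds automatically at the leaves. There are $M/2^t$ nodes of height $t$, and $|X\cap V_u|\le2^t\rho$ for each of them. By (\ref{eq-correct}) and independence, $X$ is accurate with probability at least
$$\prod_{t=1}^{h-1}q_t^{M/2^t}\ge e^{-\lambda(\rho)M}.$$

Suppose that $X$ is accurate. Then $F_\ell(X)=|X|=m$ for every leaf $\ell$, so $X$ is independent by (\ref{eq-indep}). Consider any $v\notin X$, and let $\ell$ be the leaf with $v\in V_\ell$. Since $|X\cap V_\ell|\le\rho$, adding $v$ increases the first term of $F_\ell$ by one. It does not affect the other terms. Thus $F_\ell(X\cup\{v\})=m+1$, and $X\cup\{v\}$ is not independent. Hence every accurate set is a maximal independent set of $H$.
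\end{proof}

\begin{prop}\label{prop-lower}
Let $r\ge1$ be an integer and put $\rho:=\lceil(\sqrt r+3r^{1/4})^2\rceil$. If $M\ge2$ is a power of two and $m\le\min\{Mr,n\}$, then
$$\mis_m(n,3\rho+2)\ge\left(1-\frac1{4\sqrt r}\right)^Me^{-\lambda(\rho)M}\binom nm.$$
\end{prop}
\begin{proof}
Assign the $n$ vertices to $M$ blocks independently and uniformly at random, and then take the random hypergraph $H$ from Lemma~\ref{lem-tree}. By Lemmas~\ref{lem-split} and~\ref{lem-tree}, the expectation of $\MIS_m(H)$ is at least the right-hand side.
\end{proof}

\subsection{The lower bounds}
We first show that, for all $k\ge2$ and $1\le m\le n$,
\begin{equation}\label{eq-lower}
\mis_m(n,k)\ge2^{-O(1+m/k)}\binom nm.
\end{equation}

\noindent\textbf{Case 1:} $k<50$.

Take a graph consisting of $m$ disjoint cliques, each with at least $\lfloor n/m\rfloor$ vertices. It has at least $(n/2m)^m\ge(2e)^{-m}\binom nm$ maximal independent sets of size $m$. This suffices because $k$ is bounded.

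\smallskip
\noindent\textbf{Case 2:} $k\ge50$.

Let $r$ be the largest integer for which the number $\rho$ in Proposition~\ref{prop-lower} satisfies $3\rho+2\le k$. Since $\rho\le16r$, we have $r\ge1$ and $r=\Omega(k)$. Let $M$ be the least power of two that is at least $\max\{2,m/r\}$. Then $M=O(1+m/k)$, and (\ref{eq-lower}) follows from Proposition~\ref{prop-lower} and (\ref{eq-lambda}).

\smallskip
Inequality (\ref{eq-lower}) contains the lower bound of Theorem~\ref{thm-size}. Taking $m=\lfloor n/2\rfloor$ gives $\mis(n,k)\ge2^{n-O(n/k+\log n)}$.

To bound $\ga_k$, keep $r$ as in Case 2 and note that $r=(1/3+o(1))k$ as $k\to\infty$. Apply Proposition~\ref{prop-lower} with $m=Mr$ and $n=2Mr$, and let $M\to\infty$. Together with (\ref{eq-lambda}), this gives
$$\ga_k\ge2\left(1-\frac1{4\sqrt r}\right)^{1/(2r)}e^{-\lambda(\rho)/(2r)}
=2-\frac{1+4\ln2+o(1)}{r}=2-\frac{3+12\ln2+o(1)}{k}.$$

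\subsection{The upper bounds}
Let $4k\le m\le(1-1/k)n$, and consider the factors in Lemma~\ref{lem-greedy} with $i\le m/(2k)$. Recall that $p_i$ is the probability that a random $i$-subset of an $m$-set misses a given set of size $k-1$. A union bound gives $p_i\ge1-i(k-1)/m\ge1/2$. We also have $n-m\ge n/k\ge i$. So each of these factors is at most $3/4$, and there are at least $m/(4k)$ of them. Therefore
\begin{equation}\label{eq-upper-size}
\mis_m(n,k)\le(3/4)^{m/(4k)}\binom nm,
\end{equation}
which completes the proof of Theorem~\ref{thm-size}.

If $k\ge4$ and $n\ge16k$, then (\ref{eq-upper-size}) applies to every $m$ between $n/4$ and $3n/4$. By Hoeffding's inequality, at most $2e^{-n/8}2^n$ sets have a size outside this range. Since $\mis(n,k)$ is increasing in $k$ and never exceeds $2^n$, it follows that there are absolute constants $0<c\le1$ and $C_1$ with
\begin{equation}\label{eq-upper}
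\mis(n,k)\le C_12^{(1-c/k)n}\qquad\text{for all }n\ge0\text{ and }k\ge2.
\end{equation}
By Sperner's theorem, every hypergraph $H$ on $n\ge1$ vertices also satisfies
\begin{equation}\label{eq-sperner}
\MIS(H)\le\binom n{\lfloor n/2\rfloor}\le\frac{2^n}{\sqrt n}.
\end{equation}
The smaller of these two bounds is $2^{n-\Omega(n/k+\log n)}$. This proves the first assertion of Theorem~\ref{thm-main}.

It remains to bound $\ga_k$ from above. Fix $0<\beta<\pi^2/6$. Since $\int_0^\infty-\ln(1-e^{-x})\,dx=\pi^2/6$, we can choose $0<\delta<1$ and $T>0$ such that
$$\int_0^T-\ln\big(1-(1-\delta)e^{-x}\big)\,dx>\beta.$$
Let $k$ be large in terms of $\delta$ and $T$, let $n$ be large in terms of $k$, and suppose that $0.4n\le m\le0.6n$. For $1\le i\le Tm/k$ we have $p_i=\prod_{j=0}^{k-2}\big(1-\frac i{m-j}\big)$, and so
$$\frac{n-m}{n-m+i}\,p_i\ge\left(1-\frac{2T}k\right)\left(1-\frac i{m-k}\right)^k\ge(1-\delta)e^{-ik/m}.$$
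Keep only these factors in Lemma~\ref{lem-greedy}, and compare the logarithm of their product with a Riemann sum of mesh $k/m$. This yields $\mis_m(n,k)\le e^{-\beta m/k}\binom nm$. Summing over $m$, and using Hoeffding's inequality for the remaining sizes, we obtain
$$\mis(n,k)\le\big(1+e^{-\beta/k}\big)^n+2e^{-0.02n}2^n.$$
For large $k$ the first term dominates, so $\ga_k\le1+e^{-\beta/k}=2-(\beta-o(1))/k$. As $\beta<\pi^2/6$ was arbitrary, the proof of Theorem~\ref{thm-main} is complete.\qed

\section{Proof of Theorem~\ref{thm-edges}}\label{sec-edges}
\subsection{The lower bound}
Most of the edges in Lemma~\ref{lem-tree} are not needed, because a typical set only uses certificates with large labels, and these are rare.

\begin{lemma}\label{lem-sparse}
There is a constant $C_0\ge1$ with the following property. If $r\ge8$ is an integer and $2r\le n\le2r^2$, then some hypergraph on $n$ vertices has at most $2^{C_0r}$ edges and at least $2^{n-O(n/r+\log n)}$ maximal independent sets.
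\end{lemma}
\begin{proof}
Let $M$ be the power of two with $r\le n/M<2r$, so that $2\le M\le2r$. Split the vertices into $M$ blocks with sizes between $r$ and $2r$. By Chebyshev's inequality, a uniformly random subset of a block has at least $r/4$ elements with probability at least $1-4/r\ge1/2$. Hence, for some $m$, the family $\cX$ of $m$-sets with at least $r/4$ elements in every block satisfies $|\cX|\ge2^{n-M}/(n+1)$.

Carry out the construction of Lemma~\ref{lem-tree} with this $m$ and with $\rho:=2r$. Let $G$ be the number of accurate sets in $\cX$. Then $\EE G\ge e^{-6M}|\cX|$ by (\ref{eq-lambda}).

Let $u$ be a node of height $t\ge2$ other than the root. Call $T\subseteq V_u$ \emph{useful} if either $s_t=0$ and $T=\emptyset$, or $|T|=s_t\ge1$ and $T$ has label at least $2^{t-2}r$. Note that $s_t\le r/2\le2^{t-2}r$. By (\ref{eq-label}), the expected number of useful subsets of $V_u$ is at most
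$$\binom{2^{t+1}r}{s_t}\binom{2^{t-2}r}{s_t}^{-1}\le(8e)^{s_t}.$$
If $X\in\cX$ is accurate, then $f_u(X\cap V_u)=|X\cap V_u|\ge2^{t-2}r$, so $X\cap V_u$ has a useful certificate.

For a leaf $\ell$, let $W_\ell$ be the union of $V_\ell$ and the sets $V_{u(\ell,t)}$ with $t\le1$. Thus $|W_\ell|\le8r$. Form $H'$ by keeping only those edges of $H$ which, for some leaf $\ell$, are the union of a subset of $W_\ell$ and of one useful subset of $V_{u(\ell,t)}$ for each $2\le t<h$.

Every accurate $X\in\cX$ is still a maximal independent set of $H'$. Indeed, it is still independent. If $v\in V_\ell\setminus X$, take certificates for the terms of $F_\ell(X\cup\{v\})$, choosing useful ones when $t\ge2$. Their union is an edge of $H'$ contained in $X\cup\{v\}$.

Different nodes have independent labels, so the number $Z$ of edges of $H'$ satisfies
$$\EE Z\le M\,2^{8r}(8e)^{2r}=:z.$$
By Markov's inequality, the event $Z>2e^{6M}z$ has probability at most $e^{-6M}/2$. Since $G\le|\cX|$, this event contributes at most $e^{-6M}|\cX|/2$ to $\EE G$. So there is an outcome with
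$$Z\le2e^{6M}z=2^{O(r)}\qquad\text{and}\qquad G\ge e^{-6M}|\cX|/2\ge2^{n-O(n/r+\log n)}.\qedhere$$
\end{proof}

Given $n$ and $N$ as in Theorem~\ref{thm-edges}, put $r:=\lfloor\log(N/n)/C_0\rfloor$. If $C$ is large enough, then $8\le r\le n/2$. When $n\le2r^2$, the lower bound follows directly from Lemma~\ref{lem-sparse}. Otherwise, split the vertices into parts with sizes between $r^2$ and $2r^2$, apply Lemma~\ref{lem-sparse} to each part, and take the disjoint union. It has at most $n2^{C_0r}\le N$ edges. A part of size $n'$ has $\log n'=O(n'/r)$, so the union has at least $2^{n-O(n/r)}$ maximal independent sets, as required.

\subsection{The upper bound}
The upper bound follows from~\cite{MRW} and (\ref{eq-sperner}). For completeness we deduce it from (\ref{eq-upper}), using the clause-shortening argument of Schuler~\cite{Sch}.

Put $k:=\lceil3\log(N/n)\rceil$. Let $g(a,j)$ be the largest number of maximal independent sets in a hypergraph on $a$ vertices in which at most $j$ edges have more than $k$ vertices. Consider such a hypergraph $H$ with an edge $E$ of size greater than $k$, and fix $P\subseteq E$ with $|P|=k$. Let $X$ be a maximal independent set of $H$. If $P\not\subseteq X$, then $X$ remains a maximal independent set when $E$ is replaced by $P$. If $P\subseteq X$, then $X\setminus P$ is a maximal independent set of the hypergraph obtained by removing $P$ from the vertex set and from every edge. Hence
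$$\MIS(H)\le g(a,j-1)+g(a-k,j).$$
Let $\theta:=1-2^{c-k}$, where $c$ is the constant in (\ref{eq-upper}). Starting from (\ref{eq-upper}), induction on $a+j$ gives
$$g(a,j)\le C_12^{(1-c/k)a}\theta^{-j},$$
since $\theta^{-(j-1)}+2^{c-k}\theta^{-j}=\theta^{-j}$. Finally, if $C$ is large enough, then
$$\log\big(\theta^{-N}\big)\le4N2^{-k}\le4n(n/N)^2\le\frac{cn}{2k}.$$
Thus $\mis^*(n,N)\le g(n,N)\le C_12^{n-cn/(2k)}$. Combining this with (\ref{eq-sperner}) completes the proof of Theorem~\ref{thm-edges}.\qed

\end{document}
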